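\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\proof}{\noindent{\bf Proof.}\ \ }

\begin{document}
\title{{\large A short proof that graphs of maximum degree 4\\ are acyclically edge-6-colorable}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper edge coloring is acyclic if every cycle receives at least three colors, and $a'(G)$ denotes the least number of colors in such a coloring of a graph $G$. Wang, Shu and Wang (2012) proved that $a'(G)\le 6$ for every 4-regular graph $G$. Their proof consists of two long case analyses, for graphs without and with triangles, and relies on a theorem of Basavaraju and Chandran (2009) on non-regular graphs. We give a short proof which uses only Vizing's theorem and makes no distinction according to triangles. The theorem of Basavaraju and Chandran follows as a corollary.
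\end{abstract}

\section{Introduction}

All graphs are finite and simple. A {\em proper edge-$k$-coloring} of a graph $G$ gives each edge a color from $\{1,\ldots,k\}$ so that edges with a common end get distinct colors. A cycle is {\em bichromatic} if its edges carry only two colors, and a proper coloring without such cycles is {\em acyclic}. The least $k$ for which $G$ has an acyclic edge-$k$-coloring is its {\em acyclic chromatic index} $a'(G)$.

Vizing's theorem \cite{Viz} says that every graph of maximum degree $\Delta$ has a proper edge-$(\Delta+1)$-coloring. According to a conjecture of Fiam\v{c}\'{\i}k \cite{Fia}, posed again by Alon, Sudakov and Zaks \cite{ASZ}, one more color is enough to avoid bichromatic cycles.

\begin{conjecture}\label{conj}
Every graph $G$ of maximum degree $\Delta$ satisfies $a'(G)\le\Delta+2$.
\end{conjecture}

The first bound linear in $\Delta$ is due to Alon, McDiarmid and Reed \cite{AMR}. Later bounds include $4(\Delta-1)$ in \cite{EP} and $\lceil 3.142(\Delta-1)\rceil+1$ in \cite{KLS}. The conjecture is known to hold, among other classes, for subcubic graphs (see \cite{AMM}), for graphs of maximum average degree less than 4 (see \cite{WZ}), and for graphs in which every edge has an end of degree at most 3 \cite{ABK}.

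For $\Delta=4$, Basavaraju and Chandran \cite{BC} proved Conjecture \ref{conj} for connected graphs that are not regular, and Wang, Shu and Wang \cite{WSW} proved it for 4-regular graphs; see also \cite{SWMW,WMSW}. The proof in \cite{WSW} has two parts. Triangle-free graphs are handled by a deeply nested analysis of the colors near an edge of a bichromatic cycle. Graphs with triangles are handled by induction, using \cite{BC} and five families of local reductions. We know of no shorter proof in the literature.

Here we treat all 4-regular graphs by one argument. We delete a vertex and study the four sets of colors missing at its neighbors. In a counterexample, either these four sets are equal or every color lies in exactly two of them. This structure is so rigid that recoloring one edge destroys it.

Several tools come from earlier work. Minimizing the number of bichromatic cycles is the starting point of the triangle-free part of \cite{WSW}. The uniqueness of a maximal two-colored path, its use to justify recoloring an edge, and the exchange of two colors at a vertex all appear in \cite{BC}. Wang and Zhang \cite{WZ} compare the missing colors at the neighbors of a deleted vertex of degree 2, and also shift an uncolored edge. No result of these papers is assumed below.

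\section{Acyclic chromatic indices of 4-regular graphs}

We begin with some notation and two elementary lemmas. All colorings are proper edge colorings with colors from $\{1,\ldots,6\}$.

A color {\em appears} at a vertex $x$ if some edge at $x$ has that color; otherwise it is {\em missing} at $x$. Suppose that $\delta$ appears at $x$ and $\gamma$ is missing at $x$. In the subgraph formed by the edges colored $\delta$ or $\gamma$, the component of $x$ is a path starting at $x$. We call it the {\em $(\delta,\gamma)$-path from $x$}. A recoloring is {\em safe} if the new coloring is proper and has no bichromatic cycle through a recolored edge.

\begin{lemma}\label{recolor}
Let $\gamma$ be missing at a vertex $x$ under a coloring $c$.

{\rm (a)} If $\gamma$ is missing at a neighbor $y$ of $x$, then recoloring $xy$ with $\gamma$ is safe, unless the $(\delta,\gamma)$-path from $x$ ends at $y$ for some $\delta\ne c(xy)$.

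{\rm (b)} If $x$ has degree $3$ and $\gamma$ is missing at two neighbors $y,y'$ of $x$, then one of $xy,xy'$ can be safely recolored with $\gamma$.
\end{lemma}

\proof Removing $xy$ from a new bichromatic cycle leaves a path as in (a). In (b), the paths that start with $xy$ and with $xy'$ are single edges, and the path that starts with the third edge at $x$ ends at no more than one of $y,y'$. \qed

\medskip

Now let $v$ be a vertex of a 4-regular graph $G$, with neighbors $v_1,v_2,v_3,v_4$, and consider a coloring of $G-v$. The neighbors may be adjacent to one another. Their numbering is arbitrary, so every statement below may be applied after permuting the indices.

The {\em list} $L_i$ is the set of the three colors missing at $v_i$ in $G-v$. An {\em entry} is a pair $(i,\gamma)$ with $\gamma\in L_i$; it has {\em index} $i$ and {\em color} $\gamma$. Two entries $(i,\gamma)$ and $(j,\delta)$, with $i\ne j$ and $\gamma\ne\delta$, are {\em linked} if $v_i$ and $v_j$ are joined in $G-v$ by a path using only the colors $\gamma$ and $\delta$. Such a path is the whole $(\delta,\gamma)$-path from $v_i$, and its last edge has color $\gamma$. This gives three facts.

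\begin{itemize}
\item[(L1)] If $\delta\in L_i$ or $\gamma\in L_j$, then $(i,\gamma)$ and $(j,\delta)$ are not linked.
\item[(L2)] An entry is linked to at most one entry of each color, and to at most three entries in all.
\item[(L3)] If $(i,\gamma)$ is linked to an entry of color $\delta$, then $v_i$ has an edge $v_iy$ of color $\delta$, and $\gamma$ appears at $y$.
\end{itemize}

A triple $(x_1,x_2,x_3)$ or quadruple $(x_1,x_2,x_3,x_4)$ of distinct colors $x_i\in L_i$ is {\em good} if no two of its entries $(i,x_i)$ are linked. In that case, adding the corresponding edges $vv_i$ with colors $x_i$ keeps the coloring proper and creates no bichromatic cycle.

\begin{lemma}\label{triples}
Let $L_1=\{\alpha,\beta,p_1\}$, $L_2=\{\alpha,\beta,p_2\}$ and $\alpha\in L_3$, where possibly $p_1=p_2$.

{\rm (a)} The triples $(p_1,\beta,\alpha)$ and $(\beta,p_2,\alpha)$ are good. Their only common entry is $(3,\alpha)$.

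{\rm (b)} For each $x\in L_3\setminus\{\alpha,\beta\}$, at least one of $(\alpha,\beta,x)$ and $(\beta,\alpha,x)$ is good.
\end{lemma}

\proof Part (a) follows from (L1). If both triples in (b) fail, then by (L1) the entry $(3,x)$ is linked to both $(2,\beta)$ and $(1,\beta)$, contrary to (L2). \qed

\begin{theorem}\label{main}
Every $4$-regular graph $G$ satisfies $a'(G)\le 6$.
\end{theorem}

\proof By Vizing's theorem $G$ has a coloring. Choose a coloring $c_0$ with the least number $\tau$ of bichromatic cycles, and suppose that $\tau>0$.

A {\em configuration at $v$} is a coloring of $G-v$ with fewer than $\tau$ bichromatic cycles. By the choice of $\tau$, no configuration has a good quadruple. For $\gamma\in L_4$, call an entry {\em $\gamma$-blocked} if it is linked to $(4,\gamma)$. Then, in a configuration,
\begin{center}
{\em every good triple that does not use $\gamma$ has a $\gamma$-blocked entry.}
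\end{center}

There are two ways to obtain new configurations. A safe recoloring of $G-v$ gives another configuration at $v$. Also, given a good triple, we can use it to color $vv_1,vv_2,vv_3$ and then delete $v_4$. This gives a configuration at $v_4$, and we say that we {\em move to $v_4$} with that triple.

The {\em multiplicity} of a color is the number of indices $i$ for which it lies in $L_i$. The six multiplicities add up to 12. We call a configuration
\begin{itemize}
\item {\em constant} if its four lists are equal, so that all multiplicities are 0 or 4;
\item a {\em sunflower} if $L_i=\{\alpha,\beta,p_i\}$ for $1\le i\le 4$ with $p_1,\ldots,p_4$ distinct, so that all multiplicities are 1 or 4;
\item {\em special} if it is constant or a sunflower;
\item {\em balanced} if all multiplicities are 2.
\end{itemize}
The six claims below apply to every configuration at every vertex. Together they show that every configuration is constant or balanced. Throughout, $\alpha$ and $\beta$ denote distinct colors.

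\begin{claim}\label{two}
If $\alpha\in L_1\cap L_2\cap L_3$ and $\beta\in L_1\cap L_2\cap L_4$, then $L_3\cap L_4\subseteq L_1\cap L_2$.
\end{claim}

\proof Otherwise we may assume that some $x\in L_3\cap L_4$ is not in $L_1=\{\alpha,\beta,p\}$. Neither $(p,\beta,\alpha,x)$ nor $(p,\alpha,x,\beta)$ is good. By (L1), this means that $(1,p)$ is linked to both $(4,x)$ and $(3,x)$, contrary to (L2). \qed

\begin{claim}\label{tight}
If $|L_1\cup L_2\cup L_3|\le 4$, then the configuration is constant.
\end{claim}

\proof Let $c$ be a counterexample, say with $L_1,L_2,L_3\subseteq Q=\{1,2,3,4\}$.

\medskip
\noindent{\bf Case 1}\ $L_4\subseteq Q$.
\medskip

Write $L_i=Q\setminus\{q_i\}$; the $q_i$ are not all equal. If they are distinct, let $\alpha=q_4$ and $\beta=q_3$. Otherwise we can number the neighbors so that $q_1\notin\{q_3,q_4\}$ and $q_2\in\{q_1,q_3\}$; choose $\beta\in Q\setminus\{q_1,q_2,q_4\}$ and then $\alpha\in Q\setminus\{q_1,q_3,\beta\}$. Either way Claim \ref{two} applies, but $q_1$ lies in $L_3\cap L_4$ and not in $L_1$.

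\medskip
\noindent{\bf Case 2}\ $L_4\not\subseteq Q$, say $5\in L_4$.
\medskip

We first prove the following for every configuration with $L_1,L_2,L_3\subseteq Q$.

\medskip
\noindent $(*_1)$\ {\em If $\gamma\in L_4\setminus Q$, then there are three $\gamma$-blocked entries, all with the same index.}
\medskip

Each of $L_1,L_2,L_3$ omits one color of $Q$. So they have a common color $\alpha$, and any two of them share a second color. Hence Lemma \ref{triples}(a) shows, for $\{i,j,k\}=\{1,2,3\}$, that if $(k,\alpha)$ is not blocked, then at least two blocked entries have index in $\{i,j\}$ and color different from $\alpha$.

Suppose that no entry of color $\alpha$ is blocked. As at most three entries are blocked, each of the indices $1,2,3$ has exactly one. In the notation of Lemma \ref{triples}(a), those of indices 1 and 2 must meet both triples, and they have distinct colors by (L2). So they are $(1,p_1)$ and $(2,p_2)$, with $p_1\ne p_2$. Thus the color blocked at index 2 is not in $L_1$. The same holds for the color blocked at index 3, so $L_1$ omits two colors of $Q$, which is impossible.

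We may therefore assume that $(1,\alpha)$ is blocked. Then $(2,\alpha)$ and $(3,\alpha)$ are not. So there are exactly two further blocked entries, and their indices lie in both $\{1,3\}$ and $\{1,2\}$. This proves $(*_1)$.

\medskip

By $(*_1)$ we may assume that in $c$ the entry $(4,5)$ is linked to all entries of index 1, and that $L_1=\{1,2,3\}$. Then $L_4=\{4,5,6\}$ by (L1). No color appears at both $v_1$ and $v_4$, so they are not adjacent. By $(*_1)$ and (L3), the colors 5 and 6 appear at all three neighbors of $v_4$ in $G-v$.

If 4 is missing at two of these neighbors, safely recolor one edge at $v_4$ with 4, using Lemma \ref{recolor}(b). Otherwise $4,5,6$ all appear at two of them, and we exchange the colors of the edges joining these two to $v_4$. This is safe too, because for each of these edges no other color appears at both ends.

In the new configuration $c'$ the edges colored 5 or 6 are the same as in $c$, so $(*_1)$ applies to $c'$ with $\gamma=5$. The list $L_1$ is unchanged. Some edge at $v_4$ has kept its color $\delta$, and the $(\delta,5)$-path from $v_4$ is unchanged. So $(4,5)$ is still linked to $(1,\delta)$, and hence, by $(*_1)$, to all entries of index 1. Now let $v_4y$ be a recolored edge and let $\varepsilon=c(v_4y)\in L_1$. Under $c$, the $(5,\varepsilon)$-path from $v_1$ ended with the edge $yv_4$. Under $c'$ it stops at $y$, where $\varepsilon$ is now missing. Thus $(4,5)$ is not linked to $(1,\varepsilon)$, a contradiction. \qed

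\begin{claim}\label{special}
If $\alpha\in L_1\cap L_2\cap L_3$, $\beta\in L_1\cap L_2\cap L_4$ and $L_3\cap L_4\ne\emptyset$, then the configuration is special. In particular, this holds if one color has multiplicity $4$ and another has multiplicity at least $3$.
\end{claim}

\proof By Claim \ref{two}, a color $x\in L_3\cap L_4$ lies in all four lists. If $x\notin\{\alpha,\beta\}$, then $L_1=L_2=\{\alpha,\beta,x\}$ and $\alpha,x\in L_3$, so Claim \ref{tight} applies. Otherwise we may assume by symmetry that $x=\beta$, so that $L_i=\{\alpha,\beta,p_i\}$ for $i\le 3$. If two of these $p_i$ are equal, Claim \ref{tight} applies again. If they are distinct, Claim \ref{two} gives $p_3\notin L_4$, and likewise $p_1,p_2\notin L_4$. So we have a sunflower. \qed

\begin{claim}\label{light}
In a non-constant configuration, let $\alpha\in L_1\cap L_2\cap L_3$, $\beta\in L_1\cap L_2$ and $\gamma\in L_4\setminus\{\alpha,\beta\}$. If $\gamma$ is missing at a neighbor $y$ of $v_4$ in $G-v$, then $\gamma$ appears at the other two neighbors, and $v_4y$ can be safely recolored with $\gamma$.
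\end{claim}

\proof Write $L_1=\{\alpha,\beta,p_1\}$ and $L_2=\{\alpha,\beta,p_2\}$. For $x\in L_3\setminus\{\alpha,\beta\}$, let $T_x$ be a good triple given by Lemma \ref{triples}(b). By Claim \ref{tight}, $|L_1\cup L_2\cup L_3|\ge 5$. By (L1), no entry of index $i$ is $\gamma$-blocked when $\gamma\in L_i$. We check that at least two entries are $\gamma$-blocked.

\begin{itemize}
\item Let $\gamma\notin\{p_1,p_2\}$. By Lemma \ref{triples}(a) we are done unless $(3,\alpha)$ is blocked. In that case $\gamma\notin L_3$, and any $T_x$ contains a second blocked entry.
\item Let $\gamma=p_1\ne p_2$; the case $\gamma=p_2\ne p_1$ is symmetric. Take $x\in L_3\setminus(L_1\cup L_2)$. The triples $(\beta,p_2,\alpha)$ and $T_x$ avoid $\gamma$ and differ at both indices 2 and 3, so they contain different blocked entries.
\item Let $\gamma=p_1=p_2$. There are two colors $x\in L_3\setminus L_1$, and for each of them $T_x$ shows that $(3,x)$ is blocked.
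\end{itemize}

By (L2) and (L3), $\gamma$ appears at two neighbors of $v_4$, necessarily those other than $y$. Moreover, the two $(\delta,\gamma)$-paths from $v_4$ with $\delta$ different from the color of $v_4y$ end with edges of color $\gamma$. Neither of them ends at $y$, so Lemma \ref{recolor}(a) applies. \qed

\begin{claim}\label{three}
If some color has multiplicity at least $3$, then the configuration is special.
\end{claim}

\proof Suppose not, and let $\alpha\in L_1\cap L_2\cap L_3$. The six other entries of these lists use at most five colors, so we may assume that $L_1\cap L_2$ contains a second color $\beta$. Call $\alpha,\beta$ {\em heavy} and the other four colors {\em light}. Among all non-special configurations at $v$ with
\begin{equation}\label{heavy}
\alpha\in L_1\cap L_2\cap L_3\quad\mbox{and}\quad\beta\in L_1\cap L_2,
\end{equation}
choose $c$ with as many heavy colors in $L_4$ as possible. Note that recoloring an edge with a light color preserves (\ref{heavy}). By Claim \ref{special}, $L_4$ does not contain both heavy colors. Let $y_1,y_2,y_3$ be the neighbors of $v_4$ in $G-v$, and put $\delta_k=c(v_4y_k)$.

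\medskip
\noindent $(*_2)$\ {\em If a light color $\gamma\in L_4$ is missing at $y_k$, then $\delta_k$ is light, and both $\gamma$ and $\delta_k$ appear at each $y_l$ with $l\ne k$.}
\medskip

By Claim \ref{light}, $\gamma$ appears at each such $y_l$, and recoloring $v_4y_k$ with $\gamma$ gives a configuration $c'$. This raises the multiplicity of $\delta_k$ by some $t$ and lowers that of $\gamma$ by $t$, where $t=2$ if $y_k$ is adjacent to $v$ and $t=1$ otherwise. The other multiplicities do not change.

Suppose that $\delta_k$ is heavy. Then $c'$ is special by the choice of $c$, so by (\ref{heavy}) both heavy colors have multiplicity 4 in $c'$. The heavy color other than $\delta_k$ thus has multiplicity 4 in $c$, and by Claim \ref{special} all remaining colors have multiplicity at most 2 in $c$. Hence $t=2$, and $\gamma$ has multiplicity 0 in $c'$. So $c'$ is constant and has three colors of multiplicity 4. Two of them have multiplicity 4 in $c$, a contradiction.

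Therefore $\delta_k$ is light. In $c'$ the list $L_4$ still lacks a heavy color, so $c'$ is not constant. Since $\delta_k$ is now missing at $v_4$ and at $y_k$, Claim \ref{light} applied to $c'$ shows that it appears at each $y_l$ with $l\ne k$. The edges at these vertices were not recolored, so $(*_2)$ follows.

\medskip

Write $L_4=\{\gamma,\gamma',h\}$ with $\gamma,\gamma'$ light. Suppose that $\gamma$ and $\gamma'$ both appear at all of $y_1,y_2,y_3$. Move to $v_4$ with a triple from Lemma \ref{triples}(a), which uses only one light color. In the resulting configuration the lists of $y_1,y_2,y_3$ avoid $\gamma$ and $\gamma'$, while the list of $v$ contains at least one of them. This contradicts Claim \ref{tight}.

So we may assume that $\gamma$ is missing at $y_1$. By $(*_2)$, $\delta_1$ is light and $\gamma,\delta_1$ appear at $y_2$ and $y_3$. The color $\gamma'$ also appears at both: if it were missing at $y_2$, say, then by $(*_2)$ the five colors $\gamma,\gamma',\delta_1,\delta_2,\delta_3$ would appear at $y_3$. Thus
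\begin{center}
for $k=2,3$, the colors at $y_k$ are exactly $\gamma,\gamma',\delta_1,\delta_k$.
\end{center}
In particular $y_2$ and $y_3$ have degree 4 in $G-v$, so they are not neighbors of $v$.

The color $h$ is missing at $y_2$ and $y_3$, so it is heavy by Claim \ref{light}. By Lemma \ref{recolor}(b), we may assume that recoloring $v_4y_2$ with $h$ gives a configuration $c''$. Its lists $L_1,L_2,L_3$ are those of $c$, which are not all equal by Claim \ref{tight}. In $c''$ the color $\delta_2$ is missing at $v_4$, $y_2$ and $y_3$, so it too is heavy by Claim \ref{light}. Hence $\{h,\delta_2\}=\{\alpha,\beta\}$, and one of $c,c''$ has $L_4=\{\beta,\gamma,\gamma'\}$.

We work in that configuration. It is not special, since $\alpha$ has multiplicity 3. So $L_3\cap L_4=\emptyset$ by Claim \ref{special}; that is, $L_3$ is the complement of $L_4$. It follows that $\delta_1\in L_3$ and that $\gamma$ appears at $v_3$. As $\gamma$ is still missing at $y_1$, we have $y_1\ne v_3$. Using Claim \ref{light}, safely recolor $v_4y_1$ with $\gamma$. Now (\ref{heavy}) holds, $\beta\in L_4$ and $\delta_1\in L_3\cap L_4$, so the result is special by Claim \ref{special}. But $\alpha$ still has multiplicity 3, a contradiction. \qed

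\begin{claim}\label{rigid}
Every configuration is constant or balanced.
\end{claim}

\proof A configuration that is not balanced has a color of multiplicity at least 3, and so is special by Claim \ref{three}. It remains to exclude a sunflower, with lists $L_i=\{\alpha,\beta,p_i\}$.

For $i\le 3$, take a quadruple with $p_i$ at index $i$, $p_4$ at index 4, and $\alpha,\beta$ at the other indices. It is not good, so $(4,p_4)$ is linked to $(i,p_i)$ by (L1). By (L3), $p_4$ appears at all three neighbors of $v_4$ in $G-v$.

Move to $v_4$ in two ways, with the good triples $(p_1,\beta,\alpha)$ and $(\beta,p_2,\alpha)$. In both resulting configurations $p_4$ lies only in the list of $v$. So both are sunflowers, and all their multiplicities are 1 or 4. However, their sets of edges of color $p_1$ differ exactly in the edge $vv_1$, which has one or two ends adjacent to $v_4$. The two multiplicities of $p_1$ therefore differ by 1 or 2, a contradiction. \qed

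\bigskip

We can now finish the proof of the theorem. Let $B$ be a bichromatic cycle of $c_0$. For each vertex $w$ of $B$, the restriction of $c_0$ to $G-w$ is a configuration. Its lists together contain the four colors of the edges at $w$, so it is not constant. By Claim \ref{rigid} it is balanced.

Fix a vertex $v$ of $B$. We may assume that $c_0(vv_i)=i$ for $1\le i\le 4$ and that $B$ contains $vv_1$ and $vv_2$.

\medskip
\noindent $(*_3)$\ {\em For $i\in\{1,2\}$, no edge at $v$ can be safely given a new color in the restriction of $c_0$ to $G-vv_i$.}
\medskip

Indeed, such a recoloring, followed by the deletion of $v_i$, gives a configuration at $v_i$. Exactly two of its multiplicities differ from those of the balanced restriction of $c_0$ to $G-v_i$. So it is neither balanced nor constant, contrary to Claim \ref{rigid}.

Consider the lists of the restriction of $c_0$ to $G-v$. If a color $\gamma\in\{5,6\}$ were not in $L_1$, it would lie in two of $L_2,L_3,L_4$, and Lemma \ref{recolor}(b) applied in $G-vv_1$ would contradict $(*_3)$. Hence $L_1=\{1,5,6\}$, and likewise $L_2=\{2,5,6\}$. Since all multiplicities are 2, the lists $L_3$ and $L_4$ both contain 3 and 4, and one of them contains 1. By symmetry let $L_4=\{1,3,4\}$.

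In $G-vv_1$, the color 1 is missing at $v$ and at $v_4$. The $(2,1)$-path from $v$ is $B-vv_1$, which ends at $v_1$. The $(3,1)$-path from $v$ does not end at $v_4$, where both 1 and 3 are missing. By Lemma \ref{recolor}(a), the edge $vv_4$ can be safely recolored with 1, contrary to $(*_3)$. Therefore $\tau=0$, and $c_0$ is an acyclic edge-6-coloring of $G$. \qed

\begin{corollary}
Every graph $G$ of maximum degree at most $4$ satisfies $a'(G)\le 6$.
\end{corollary}

\proof Take two copies of $G$ and join each vertex of degree less than 4 to its copy. Repeating this step, we reach a 4-regular graph containing $G$ after at most four rounds. Apply Theorem \ref{main} to that graph and restrict the coloring to $G$. \qed

\begin{thebibliography}{99}

\bibitem{AMR} N. Alon, C. McDiarmid, B. Reed, Acyclic coloring of graphs, Random Structures Algorithms 2 (1991) 277--288.

\bibitem{ASZ} N. Alon, B. Sudakov, A. Zaks, Acyclic edge colorings of graphs, J. Graph Theory 37 (2001) 157--167.

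\bibitem{AMM} L. D. Andersen, E. M\'a\v{c}ajov\'a, J. Maz\'ak, Optimal acyclic edge-coloring of cubic graphs, J. Graph Theory 71 (2012) 353--364.

\bibitem{ABK} N. Anto, M. Basavaraju, S. Kulamarva, Acyclic edge coloring of 3-sparse graphs, arXiv:2501.11281.

\bibitem{BC} M. Basavaraju, L. S. Chandran, Acyclic edge coloring of graphs with maximum degree 4, J. Graph Theory 61 (2009) 192--209; arXiv:0801.1744.

\bibitem{EP} L. Esperet, A. Parreau, Acyclic edge-coloring using entropy compression, European J. Combin. 34 (2013) 1019--1027.

\bibitem{Fia} J. Fiam\v{c}\'{\i}k, The acyclic chromatic class of a graph (in Russian), Math. Slovaca 28 (1978) 139--145.

\bibitem{KLS} L. Kirousis, J. Livieratos, A. Singh, An improvement on the bound for the acyclic chromatic index, arXiv:2602.14859.

\bibitem{SWMW} Q. Shu, Y. Wang, Y. Ma, W. Wang, Acyclic edge coloring of 4-regular graphs without 3-cycles, Bull. Malays. Math. Sci. Soc. 42 (2019) 285--296.

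\bibitem{Viz} V. G. Vizing, On an estimate of the chromatic class of a $p$-graph (in Russian), Diskret. Analiz 3 (1964) 25--30.

\bibitem{WZ} T. Wang, Y. Zhang, Acyclic edge coloring of graphs, Discrete Appl. Math. 167 (2014) 290--303; arXiv:1302.2405.

\bibitem{WMSW} W. Wang, Y. Ma, Q. Shu, Y. Wang, Acyclic edge coloring of 4-regular graphs (II), Bull. Malays. Math. Sci. Soc. 42 (2019) 2047--2054.

\bibitem{WSW} W. Wang, Q. Shu, Y. Wang, Every 4-regular graph is acyclically edge-6-colorable, arXiv:1209.2471.

\end{thebibliography}
\end{document}
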